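\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sk}{\mathsf k}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sX}{\mathsf X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tlt}{\vartriangleleft}
\DeclareMathOperator{\rep}{rep}
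\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rind}{Rind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title[Full exceptional collections on quantum flag varieties]{Semi-orthogonal decompositions for quantum Borel subgroups and full exceptional collections on quantum flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be Lusztig's quantum group of any simply connected semisimple type, over any field and at any nonzero parameter $q$, and let $\bP$ be a parabolic subgroup. We prove that $\Db(\rep\bP)$ has a semi-orthogonal decomposition into copies of $\Db(\rep\G)$, each stable under tensoring with representations of $\G$. This is the quantum analogue, proposed by Samokhin and van der Kallen, of their theorem for algebraic groups. It follows that every quantum flag variety has a full exceptional collection, at roots of unity too, and that every quantum flag bundle has a corresponding semi-orthogonal decomposition. The proof uses adjunctions between rank-one induction functors. It needs neither Schubert varieties nor Mathieu's theorem on excellent filtrations.
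\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The context}
Let $\sk$ be a field and let $q\in\sk^\times$. Fix a finite root system with Weyl group $W$. Let $\G$ be the corresponding simply connected quantum group over $\sk$, in Lusztig's form, with Borel subgroup $\B$ and a parabolic subgroup $\bP\supset\B$. These symbols stand for Hopf algebras; see Subsection \ref{ss:quantum}. There is no restriction on the characteristic of $\sk$ or on the order of $q$.

For $q=1$ one gets the representation theory of a split semisimple algebraic group. In that case Samokhin and van der Kallen \cite{SvdK} decomposed $\Db(\rep\bP)$ into copies of $\Db(\rep\G)$. They deduced that every generalized flag variety has a full exceptional collection, a problem that goes back to Beilinson and Kapranov; see \cite{KP} for its history. Ananyevskiy and Samokhin \cite{AS} have since treated quasi-split groups and families of twisted flag varieties.

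It is suggested in \cite[Subsection 1.3]{SvdK} that these decompositions should exist for quantum groups as well. The counterpart of $\G/\bP$ is then a noncommutative space, the quantum flag variety, which was introduced for the purposes of localization theory \cite{LR,BK}. Beilinson's collection has a well-known analogue on noncommutative projective spaces \cite{BP}, but we know of no earlier result covering general type. The proof in \cite{SvdK} does not carry over as it stands. It rests on the geometry of Schubert varieties, on their classes in equivariant $K$-theory, and on Mathieu's theorem \cite{Mat}.

We prove the quantum statements by replacing these inputs with an argument about adjoint functors. Call a triangulated subcategory of $\Db(\rep\bP)$ \emph{$\G$-linear} if it is stable under $V\otimes-$ for all $V\in\rep\G$. Call a total order on a subset of $W$ \emph{admissible} if it refines the weak order of Subsection \ref{ss:types}. Every total order refining the Bruhat order is admissible.

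\begin{theorem}[cf.\ Theorem \ref{th:B}]\label{th:1}
Let $\prec$ be an admissible order on $W$. The category $\Db(\rep\B)$ has a semi-orthogonal decomposition into $\G$-linear subcategories $\sX_v$, $v\in W$, with $\Hom(\sX_v,\sX_w)=0$ for $v\prec w$. Each $\sX_v$ contains an object $X_v$ such that $V\mapsto V\otimes X_v$ is an equivalence $\Db(\rep\G)\to\sX_v$.
\end{theorem}

Let $W^\bP$ be the set of shortest representatives of the cosets in $W/W_\bP$, where $W_\bP$ is the Weyl group of $\bP$.

\begin{theorem}[cf.\ Theorem \ref{th:P}]\label{th:2}
For every admissible order on $W^\bP$, the category $\Db(\rep\bP)$ has a decomposition as in Theorem \ref{th:1}, with components indexed by $W^\bP$.
\end{theorem}

We turn to the geometric consequences. For an algebra $R$ with an action of $\G$, let $\Mod_\bP(R)$ be the category of $\bP$-equivariant left $R$-modules. One should think of it as the category of sheaves on a bundle with fibre $\G/\bP$, whose base has the category of sheaves $\Mod_\G(R)$.

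\begin{theorem}[cf.\ Theorem \ref{th:bundle}]\label{th:3}
The category $\Db(\Mod_\bP(R))$ has a semi-orthogonal decomposition into $|W^\bP|$ copies of $\Db(\Mod_\G(R))$. If $R$ is left noetherian, the same holds for finitely generated modules.
\end{theorem}

When $R$ is the quantum coordinate algebra $\sk[\G]$, the category $\Mod_\bP(R)$ is by definition $\QCoh(\G/\bP)$. Let $\Perf(\G/\bP)$ be the triangulated subcategory of $\Db(\QCoh(\G/\bP))$ generated by the homogeneous vector bundles.

\begin{theorem}[cf.\ Theorem \ref{th:FEC}]\label{th:4}
There are objects $\cX_v\in\Perf(\G/\bP)$, $v\in W^\bP$, such that
\begin{enumerate}
\item $\RHom(\cX_v,\cX_v)=\sk$;
\item $\RHom(\cX_v,\cX_w)=0$ if $v\prec w$;
\item the triangulated hull of the $\cX_v$ is $\Perf(\G/\bP)$.
\end{enumerate}
The category $\QCoh(\G/\bP)$ has finite global dimension. Whenever $\sk[\G]$ is left noetherian, $\Perf(\G/\bP)$ is the whole of $\Db(\Coh(\G/\bP))$.
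\end{theorem}

\subsection{Outline of the proof}
The one-dimensional $\B$-modules $\sk_\lambda$ form an exceptional collection for the dominance order. We mutate it according to a second order on the weights and obtain dual families of objects $\Delta_\lambda$ and $\nabla_\lambda$. They play the part of the standard and costandard modules of van der Kallen \cite{vdK}. Defining such objects by a change of order is an idea from Bezrukavnikov's work on exotic sheaves \cite{Bez}. We never need to know that they are modules rather than complexes, and this is why the finer vanishing theorems drop out.

For a simple root $\alpha$, let $\sL_\alpha$ be the left adjoint of restriction from the minimal parabolic subgroup. Section \ref{s:standard} shows that $\sL_\alpha$ sends each $\Delta_\lambda$ to another standard object, following the action of the Demazure monoid on the weights. Classically this is the familiar recursion for Demazure modules; compare \cite{vdK,AK}.

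The main point comes in Section \ref{s:triangular}. Every $\Delta_\lambda$ is obtained from a character by a composite of functors $\sL_\alpha$, and these functors commute with $V\otimes-$ for $V\in\rep\G$. So $V\otimes\Delta_\lambda$ lies in the image of the same composite. That image is generated by standard objects whose weights lie in a prescribed union of Weyl chambers. This gives a $\G$-linear filtration of $\Db(\rep\B)$ indexed by $W$. The same adjunctions move the pairing of $\Delta_{e_v}$ with $\nabla_{e_v}$, where $e_v$ is a Steinberg weight \cite{St}, to the pairing of a character with itself. These two facts replace the main cohomological theorems of \cite{SvdK}.

From there we follow the plan of \cite{SvdK}. The use of Steinberg weights, the cut at an element $p\in W$, and the identification of the projections of $\Delta_{e_p}$ and $\nabla_{e_p}$ are all due to that paper. The generation argument of Section \ref{s:generation} is a variant of those in \cite{Ana,SvdK}.

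\subsection{Discussion}
The central open problem in this area is to find full exceptional collections of \emph{vector bundles} on all generalized flag varieties \cite[Conjecture 1.1]{KP}. This paper does not solve it: like those of \cite{SvdK}, our objects are constructed only as complexes. We also work over a field, whereas \cite{SvdK} works over $\Z$ too, and we do not treat the base ring $\Z[q,q^{-1}]$. For $q=1$ our argument gives a shorter proof of the theorems of \cite{SvdK} over a field.

\section{Generalities}\label{s:general}

\subsection{Weights}
Let $\Phi\supset\Phi^+\supset\Pi$ be the roots, the positive roots and the simple roots. Let $\Lambda$ be the weight lattice, $\Lambda_+$ the set of dominant weights, and $\omega_\alpha$, $\alpha\in\Pi$, the fundamental weights. Write $\le$ for the Bruhat order on $W$ and $w_0$ for the longest element. Write $\mu\le_d\lambda$ if $\lambda-\mu$ is a sum of simple roots, possibly empty. The dominant and the antidominant element of $W\lambda$ are denoted $\lambda^+$ and $\lambda^-$.

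We have $\lambda^-\le_d\lambda\le_d\lambda^+$. Moreover $\mu^+\le_d\lambda^+$ if and only if $\mu$ lies both in $\lambda+\Z\Phi$ and in the convex hull of $W\lambda$. A dominant weight $\nu$ with $\nu\le_d0$ is zero.

For $J\subset\Pi$, let $W_J$ be the subgroup generated by the reflections $s_\alpha$, $\alpha\in J$. A weight $\lambda$ is \emph{$J$-dominant} if $\langle\lambda,\alpha^\vee\rangle\ge0$ for all $\alpha\in J$.

\subsection{Quantum groups}\label{ss:quantum}
Let $U=U^-U^0U^+$ be Lusztig's quantum enveloping algebra with divided powers \cite{Lus}, specialized at $q\in\sk^\times$. For $J\subset\Pi$, let $U_J$ be the Hopf subalgebra generated by $U^-U^0$ and the $E_\alpha^{(n)}$ with $\alpha\in J$. Let $\Rep\bP_J$ be the category of integrable $U_J$-modules of type $1$. Its objects are graded by $\Lambda$ and are unions of finite-dimensional submodules. The finite-dimensional objects form the subcategory $\rep\bP_J$. We put
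\[
\B=\bP_\emptyset,\qquad \bP_\alpha=\bP_{\{\alpha\}},\qquad \G=\bP_\Pi .
\]
Thus $\B$ corresponds to the negative roots. Throughout, $\bP=\bP_J$ and $W_\bP=W_J$.

The category $\Rep\bP$ is a locally finite Grothendieck category. Hence
\[
\D(\bP):=\Db(\rep\bP)
\]
is the full subcategory of $\mathrm D^+(\Rep\bP)$ of complexes with finite-dimensional total cohomology. We abbreviate $\D=\D(\B)$.

The monoidal category $\rep\bP$ is rigid, but it need not be symmetric. We let $M^*$ be the dual for which
\[
\Hom(L\otimes M,N)=\Hom(L,N\otimes M^*).
\]
The functor $M\mapsto M^*$ is an anti-autoequivalence that commutes with restriction, and $(L\otimes M)^*=M^*\otimes L^*$.

\subsection{Induction}\label{ss:facts}
For $\bP\subset\bP'$, restriction has a right adjoint $\ind_\bP^{\bP'}$, with derived functor $\Rind_\bP^{\bP'}$. Derived induction is transitive, and its cohomology commutes with filtered colimits. For $V\in\Rep\bP'$ one has the tensor identities
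\begin{equation}\label{eq:tensor}
\Rind(V\otimes M)\cong V\otimes\Rind M,\qquad \Rind(M\otimes V)\cong(\Rind M)\otimes V .
\end{equation}
They follow from rigidity and adjunction when $V$ is finite-dimensional, and by passage to the colimit in general. They extend to bounded complexes.

Theorems \ref{th:1}--\ref{th:3} use only the following four facts about quantum groups.
\begin{enumerate}
\item[(Q1)] The simple $\B$-modules are the characters $\sk_\lambda$, $\lambda\in\Lambda$. The complex $\RHom_\B(\sk_\lambda,\sk_\mu)$ has finite-dimensional total cohomology. It vanishes unless $\mu\le_d\lambda$, and it equals $\sk$ if $\mu=\lambda$.
\item[(Q2)] For each $J$-dominant $\lambda$ there is a module $L_J(\lambda)\in\rep\bP_J$ whose weights lie in $\lambda+\Z\Phi$ and in the convex hull of $W_J\lambda$. Each weight in $W_J\lambda$ has multiplicity one in it.
\item[(Q3)] Let $\alpha\in\Pi$. If $\langle\mu,\alpha^\vee\rangle\ge0$, then $\Rind_\B^{\bP_\alpha}\sk_\mu$ is a module with weights $\mu,\mu-\alpha,\dots,s_\alpha\mu$, each of multiplicity one. If $\langle\mu,\alpha^\vee\rangle<0$, it is a finite-dimensional module placed in degree one, whose weights are the elements of $\mu+\Z\alpha$ strictly between $\mu$ and $s_\alpha\mu$. In particular, it vanishes if $\langle\mu,\alpha^\vee\rangle=-1$.
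\item[(Q4)] One has $\Rind_\B^\bP\sk=\sk$ for every $\bP$. The functors $\mathrm R^n\ind_\B^\G$ preserve finite-dimensionality and vanish for $n>|\Phi^+|$.
\end{enumerate}

For (Q1), note that the injective hull of $\sk_\mu$ is the graded dual of $U^-$, shifted by $\mu$. So the $n$-th term of the minimal injective resolution of $\sk_\mu$ has finite-dimensional weight spaces, and its weights exceed $\mu$ by at least $n$ simple roots. In (Q2) one takes the simple module of highest weight $\lambda$ for the Levi quotient.

Facts (Q3) and (Q4) belong to the theory of Andersen, Polo and Wen \cite{APW}; for arbitrary $\sk$ and $q$ see \cite{And}. The equality $\Rind_\B^\G\sk=\sk$ is the weight zero case of the quantum Kempf vanishing theorem \cite{Woo,RH}. For a general $\bP$ one applies it to the Levi subgroup. Indeed, as for algebraic groups, derived induction from $\B$ to $\bP$ restricts to derived induction from the Borel subgroup of the Levi subgroup.

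By (Q4) and \eqref{eq:tensor}, restriction $\D(\bP)\to\D$ is fully faithful. We regard $\D(\bP)$ as a strictly full subcategory of $\D$. For the same reason $\Rind_\bP^\G M=\Rind_\B^\G M$ for every $\bP$-module $M$.

\subsection{Demazure functors and the relative Hom}
For $\alpha\in\Pi$, define endofunctors $\sR_\alpha$ and $\sL_\alpha$ of $\D$ by
\[
\sR_\alpha M=\Rind_\B^{\bP_\alpha}M,\qquad (\sL_\alpha M)^*=\sR_\alpha(M^*).
\]
They take values in $\D(\bP_\alpha)$, and they are the right and the left adjoint of the inclusion $\D(\bP_\alpha)\subset\D$. Hence both are the identity on $\D(\bP_\alpha)$, and $\sL_\alpha$ is left adjoint to $\sR_\alpha$. By \eqref{eq:tensor},
\begin{equation}\label{eq:Llinear}
\sL_\alpha(V\otimes M)\cong V\otimes\sL_\alpha M\qquad\text{for }V\in\D(\G).
\end{equation}

For $M,N\in\D$ put
\[
\cH(M,N)=\Rind_\B^\G(N\otimes M^*)\in\D(\G).
\]
For $V\in\D(\G)$ we have
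\begin{equation}\label{eq:H}
\RHom_\B(V\otimes M,N)=\RHom_\G(V,\cH(M,N)),\qquad \cH(M,V\otimes N)=V\otimes\cH(M,N).
\end{equation}

\begin{lemma}\label{lem:H}\leavevmode
\begin{enumerate}
\item $\cH(\sL_\alpha M,N)\cong\cH(M,\sR_\alpha N)$.
\item Let $\mathsf A\subset\D$ be $\G$-linear. Then its right orthogonal $\mathsf A^\perp$ is $\G$-linear, and $\cH(M,N)=0$ for $M\in\mathsf A$ and $N\in\mathsf A^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induce in two steps and use \eqref{eq:tensor}. Both sides become $\Rind_{\bP_\alpha}^\G(\sR_\alpha N\otimes\sR_\alpha(M^*))$.

(2) By the first formula in \eqref{eq:H}, an object $N$ lies in $\mathsf A^\perp$ if and only if $\cH(M,N)=0$ for all $M\in\mathsf A$. By the second, this condition passes from $N$ to $V\otimes N$.
\end{proof}

\section{Rappels: Weyl groups}\label{s:Weyl}

\subsection{The Demazure product}
We use standard properties of the Bruhat order and the weak order; see \cite[Chapters 2 and 3]{BB}. The Demazure product $\star$ is the associative product on $W$ such that, for a simple reflection $s$, the element $s\star z$ is the longer of $z$ and $sz$, and $z\star s$ is the longer of $z$ and $zs$. It is monotone for the Bruhat order. Multiplying one letter at a time shows that $u\star z=uz'$ for some $z'$ with $\ell(uz')=\ell(u)+\ell(z')$.

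For $\lambda\in\Lambda$, let $s_\alpha\star\lambda$ be the element of $\{\lambda,s_\alpha\lambda\}$ that pairs nonnegatively with $\alpha^\vee$. Since $s_\alpha z>z$ exactly when $z^{-1}\alpha>0$, we have $s_\alpha\star(z\lambda^-)=(s_\alpha\star z)\lambda^-$. So the monoid $(W,\star)$ acts on $\Lambda$, by
\[
u\star(z\lambda^-)=(u\star z)\lambda^- .
\]

\subsection{An order on the weights}

\begin{definition}
Write $\mu\tle\lambda$ if $\mu^+<_d\lambda^+$, or if $\mu=y\lambda^-$ and $\lambda=z\lambda^-$ for some $y\le z$ in $W$.
\end{definition}

This is a partial order, and only finitely many weights lie below a given one. On an orbit it is the Bruhat order on cosets, which may be tested on shortest representatives. Multiplication by $w_0$ reverses the Bruhat order. So if $\kappa$ is dominant, then $y\ge z$ implies $y\kappa\tle z\kappa$. The converse holds when $z$ is shortest in its coset modulo the stabilizer of $\kappa$.

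\begin{lemma}\label{lem:order}
Let $s=s_\alpha$ be a simple reflection.
\begin{enumerate}
\item $\lambda\tle s\star\lambda$, and $\mu\tle\lambda$ implies $s\star\mu\tle s\star\lambda$.
\item If $\eta\in\mu+\Z\alpha$ lies strictly between $\mu$ and $s\mu$, then $\eta^+<_d\mu^+$.
\item If $\lambda$ is antidominant and $\mu\le_d\lambda$, then $\lambda\tle\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the monotonicity of $\star$. In (2), the weight $\eta$ lies in the convex hull of $W\mu$ and is shorter than $\mu$. In (3) we have $\mu^-\le_d\mu\le_d\lambda=\lambda^-$. So either $\mu=\lambda$ or $\lambda^+<_d\mu^+$.
\end{proof}

\subsection{Types and Steinberg weights}\label{ss:types}
For $v\in W$ let $N(v)=\{\beta\in\Phi^+\mid v\beta<0\}$. This set determines $v$. The \emph{weak order} is defined by $v\sqsubseteq w$ if $N(v)\subset N(w)$; this relation implies $v\le w$. An \emph{ideal} is a subset of $W$ that is closed downwards for $\sqsubseteq$.

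The \emph{type} $\tau(\lambda)$ of a weight $\lambda$ is the shortest $v\in W$ for which $v\lambda$ is dominant. We have
\begin{equation}\label{eq:N}
N(\tau(\lambda))=\{\beta\in\Phi^+\mid\langle\lambda,\beta^\vee\rangle<0\}.
\end{equation}
Indeed, let $v=\tau(\lambda)$. The inclusion $\supset$ is clear. If $\beta\in N(v)$, then $\langle\lambda,\beta^\vee\rangle\le0$. Equality is impossible, because the shorter element $vs_\beta$ would then make $\lambda$ dominant.

The set $W^\bP=\{v\mid N(v)\cap J=\emptyset\}$ is an ideal. By \eqref{eq:N}, a weight is $J$-dominant if and only if its type lies in $W^\bP$.

The Steinberg weight $e_v$ is defined by
\[
\varpi_v=\sum_{\alpha\in\Pi,\ v^{-1}\alpha<0}\omega_\alpha,\qquad e_v=v^{-1}\varpi_v .
\]

\begin{lemma}\label{lem:type}
The weights of type $v$ are the $v^{-1}(\varpi_v+\nu)$ with $\nu\in\Lambda_+$. No weight $\mu\tlt e_v$ has type $v$.
\end{lemma}

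\begin{proof}
Let $\kappa$ be dominant. The element $v^{-1}$ is shortest in its coset modulo the stabilizer of $\kappa$ if and only if $v^{-1}\alpha>0$ for every simple root $\alpha$ orthogonal to $\kappa$. This says that $\kappa-\varpi_v$ is dominant. For the second assertion, if $v^{-1}(\varpi_v+\nu)\tle e_v$ with $\nu$ dominant, then $\nu\le_d0$, so $\nu=0$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $v\in W$ and put $u=v^{-1}w_0$.
\begin{enumerate}
\item If $\tau(\lambda)=v$, then $\lambda=u\star\lambda^-$.
\item $\tau(u\star\mu)\sqsubseteq v$ for every $\mu\in\Lambda$.
\item $u\star\mu=e_v$ if and only if $\mu=w_0\varpi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $u\star\lambda^-=u\lambda^-=v^{-1}\lambda^+=\lambda$.

(2) Write $\mu=z\mu^-$ and $y=u\star z$, so that $u\star\mu=y\mu^-$. As $y=uz'$ with lengths adding, $N(u^{-1})\subset N(y^{-1})$. Let $\beta$ be a positive root outside $N(v)$. Then $u^{-1}\beta=w_0v\beta<0$, so $y^{-1}\beta<0$, and therefore $\langle y\mu^-,\beta^\vee\rangle\ge0$. Now apply \eqref{eq:N}.

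(3) Put $\sigma=w_0\varpi_v$, an antidominant weight, and let $W_\sigma$ be its stabilizer. We have $u\star\sigma=u\sigma=e_v$. For a simple root $\alpha$, the root $-w_0\alpha$ is simple, and
\[
u\alpha<0\iff v^{-1}(-w_0\alpha)>0\iff\langle\sigma,\alpha^\vee\rangle=0 .
\]
So the simple reflections $s$ with $us<u$ are exactly those in $W_\sigma$. In particular, $u$ is the longest element of $uW_\sigma$.

Suppose that $u\star\mu=e_v$. Then $\mu=z\sigma$ for some $z$, and $u\star z\in uW_\sigma$. Since $u\star z\ge u$, we get $u\star z=u$. Thus every letter $s$ of a reduced word for $z$ satisfies $us<u$. Hence $z\in W_\sigma$ and $\mu=\sigma$.
\end{proof}

\section{Rappels: triangulated categories}

We write $\hull(-)$ for the smallest strictly full triangulated subcategory containing the given objects. A semi-orthogonal decomposition $\mathcal T=\langle\mathsf A_1,\dots,\mathsf A_n\rangle$ is a sequence of strictly full triangulated subcategories whose hull is $\mathcal T$ and which satisfy $\Hom(\mathsf A_j,\mathsf A_i)=0$ for $i<j$. We use the following facts from \cite[Section 3]{Bon}.

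If $\mathcal T=\langle\mathsf A_1,\mathsf A_2\rangle$, then $\mathsf A_1=\mathsf A_2^\perp$ and $\mathsf A_2={}^\perp\mathsf A_1$. Every object $M$ then lies in a functorial triangle $M_2\to M\to M_1$ with $M_i\in\mathsf A_i$, unique up to unique isomorphism. More generally, each component of a semi-orthogonal decomposition has an exact projection functor, which is the identity on that component and kills the others.

If $\bigoplus_n\Hom(M,N[n])$ is finite-dimensional for all $M,N\in\mathcal T$, then the hull $\mathsf A$ of a finite exceptional collection is \emph{admissible}, that is, $\mathcal T=\langle\mathsf A^\perp,\mathsf A\rangle=\langle\mathsf A,{}^\perp\mathsf A\rangle$.

\section{Standard and costandard objects}\label{s:standard}

\subsection{Construction}
An object $M\in\D$ has weight spaces $M_\mu$, which are objects of the derived category of vector spaces. The \emph{weights} of $M$ are the $\mu$ with $M_\mu\ne0$. For $\Sigma\subset\Lambda$, let $\D_\Sigma$ consist of the objects with all weights in $\Sigma$. It is the hull of the $\sk_\mu$, $\mu\in\Sigma$. By (Q1) it is admissible when $\Sigma$ is finite. We write $\D_{\tlt\lambda}$ and $\D_{\tle\lambda}$ for the subcategories given by the evident sets $\Sigma$.

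We say that $M$ has \emph{leading weight} $\lambda$ if $M\in\D_{\tle\lambda}$ and $M_\lambda\cong\sk$, placed in degree zero.

\begin{definition}
Define $\Delta_\lambda\in{}^\perp\D_{\tlt\lambda}$ and $\nabla_\lambda\in\D_{\tlt\lambda}^\perp$ by the decomposition triangles
\begin{equation}\label{eq:def}
\Delta_\lambda\to\sk_\lambda\to C_\lambda,\qquad C'_\lambda\to\sk_\lambda\to\nabla_\lambda,\qquad C_\lambda,C'_\lambda\in\D_{\tlt\lambda}.
\end{equation}
\end{definition}

Both objects have leading weight $\lambda$. Note that $\Delta_\lambda$ and $\nabla_\lambda$ are complexes of $\B$-modules, indexed by all of $\Lambda$; they are not our notation for Weyl modules and their duals. By (Q1) and Lemma \ref{lem:order}(3),
\begin{equation}\label{eq:anti}
\Delta_\lambda=\sk_\lambda\qquad\text{if $\lambda$ is antidominant.}
\end{equation}

\begin{lemma}\label{lem:top}
For $M\in\D_{\tle\lambda}$ we have $\RHom(\Delta_\lambda,M)\cong M_\lambda$. If $M$ has leading weight $\lambda$, there is a morphism $\Delta_\lambda\to M$ with cone in $\D_{\tlt\lambda}$. It is an isomorphism if, in addition, $M\in{}^\perp\D_{\tlt\lambda}$.
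\end{lemma}

\begin{proof}
Let $\Sigma=\{\mu\mid\mu\tlt\lambda,\ \mu<_d\lambda\}$. Form the triangle $\Delta\to\sk_\lambda\to C$ with $C\in\D_\Sigma$ and $\Delta\in{}^\perp\D_\Sigma$. All weights of $\Delta$ are $\le_d\lambda$. By (Q1), $\RHom(\Delta,\sk_\mu)=0$ whenever $\mu\not\le_d\lambda$. Hence $\Delta\in{}^\perp\D_{\tlt\lambda}$, and this triangle is the first one in \eqref{eq:def}. Again by (Q1), $\RHom(C,\sk_\lambda)=0$. So $\RHom(\Delta_\lambda,\sk_\lambda)=\sk$, spanned by the morphism in \eqref{eq:def}.

Passing to the weight space of weight $\lambda$ gives a morphism of cohomological functors $\Hom(\Delta_\lambda,M)\to H^0(M_\lambda)$. We have just seen that it is bijective when $M$ is a shift of $\sk_\lambda$. Both sides vanish on $\D_{\tlt\lambda}$. So it is bijective on $\D_{\tle\lambda}$.

If $M$ has leading weight $\lambda$, we obtain a morphism $\Delta_\lambda\to M$ that is an isomorphism in weight $\lambda$. Its cone lies in $\D_{\tlt\lambda}$. Under the last hypothesis the cone also lies in ${}^\perp\D_{\tlt\lambda}$, so it is zero.
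\end{proof}

\begin{lemma}\label{lem:mix}
Let $\Sigma\subset\Lambda$ be closed downwards for $\tle$. For each $\mu\in\Sigma$ let $M^\mu$ have leading weight $\mu$. Then the hull of the $M^\mu$ is $\D_\Sigma$.
\end{lemma}

\begin{proof}
We show by induction along $\tle$ that the hull contains $\sk_\mu$ for $\mu\in\Sigma$. By the induction hypothesis it contains $\D_{\tlt\mu}$. Then it contains $\Delta_\mu$ by Lemma \ref{lem:top}, and $\sk_\mu$ by \eqref{eq:def}.
\end{proof}

\subsection{Action of the Demazure functors}

\begin{proposition}\label{prop:L}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item $\RHom(\Delta_\lambda,\sk_\mu)=0$ unless $\lambda\tle\mu$.
\item $\sL_\alpha\Delta_\lambda\cong\Delta_{s_\alpha\star\lambda}$ for every $\alpha\in\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (1) holds for a weight $\lambda$, and let $\alpha$ be a simple root with $\langle\lambda,\alpha^\vee\rangle\le0$. Put $s=s_\alpha$, $\lambda'=s\lambda=s\star\lambda$ and $M=\sL_\alpha\Delta_\lambda$. We show that $M\cong\Delta_{\lambda'}$ and that (1) holds for $\lambda'$.

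\emph{Step 1: $M$ has leading weight $\lambda'$.} Dualize (Q3) and use Lemma \ref{lem:order}. If $\langle\mu,\alpha^\vee\rangle\le0$, then $\sL_\alpha\sk_\mu$ has leading weight $s\mu=s\star\mu$. Otherwise every weight $\eta$ of $\sL_\alpha\sk_\mu$ satisfies $\eta^+<_d\mu^+$.

In particular, $\sL_\alpha\sk_\lambda$ has leading weight $\lambda'$. Now let $\mu\tlt\lambda$. In the first case $s\mu=s\star\mu\tle\lambda'$ and $s\mu\ne\lambda'$. In the second case $\eta^+<_d\lambda^+$ for all the weights $\eta$. So $\sL_\alpha$ maps $\D_{\tlt\lambda}$ into $\D_{\tlt\lambda'}$. Applying $\sL_\alpha$ to the first triangle in \eqref{eq:def} proves the claim.

\emph{Step 2: if $\RHom(M,\sk_\mu)\ne0$, then $\lambda'\tle\mu$.} By adjunction, $\RHom(\Delta_\lambda,\sR_\alpha\sk_\mu)\ne0$. By (1) for $\lambda$, some weight $\eta$ of $\sR_\alpha\sk_\mu$ satisfies $\lambda\tle\eta$. If $\eta$ lies strictly between $\mu$ and $s\mu$, then $\lambda^+\le_d\eta^+<_d\mu^+$, so $\lambda'\tlt\mu$. Otherwise (Q3) shows that $\langle\mu,\alpha^\vee\rangle\ge0$ and $\eta\in\{\mu,s\mu\}$. Then $\lambda'=s\star\lambda\tle s\star\eta=\mu$.

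By Lemma \ref{lem:top}, the two steps give $M\cong\Delta_{\lambda'}$. Step 2 is then (1) for $\lambda'$.

For antidominant weights, (1) follows from \eqref{eq:anti}, (Q1) and Lemma \ref{lem:order}(3). Every weight is reached from an antidominant one by steps $\lambda\mapsto\lambda'$ as above. So (1) holds for all weights, and (2) holds whenever $\langle\lambda,\alpha^\vee\rangle\le0$. If $\langle\lambda,\alpha^\vee\rangle>0$, then $\Delta_\lambda\cong\sL_\alpha\Delta_{s\lambda}$ lies in $\D(\bP_\alpha)$ and is fixed by $\sL_\alpha$. This is (2) in the remaining case.
\end{proof}

For each $u\in W$ fix a reduced word $u=s_{\alpha_1}\cdots s_{\alpha_l}$ and put
\[
\sL_u=\sL_{\alpha_1}\cdots\sL_{\alpha_l},\qquad \sR^u=\sR_{\alpha_l}\cdots\sR_{\alpha_1}.
\]
Then $\sL_u$ is left adjoint to $\sR^u$, and
\begin{equation}\label{eq:Lu}
\sL_u\Delta_\mu\cong\Delta_{u\star\mu}\qquad\text{for all }\mu\in\Lambda .
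\end{equation}
We shall not need braid relations between the functors.

\subsection{Duality}

\begin{corollary}\label{cor:dual}\leavevmode
\begin{enumerate}
\item $\RHom(\Delta_\mu,\nabla_\lambda)$ equals $\sk$ if $\mu=\lambda$ and vanishes otherwise.
\item For every subset $\Gamma\subset\Lambda$ there is a semi-orthogonal decomposition
\[
\D=\big\langle\,\hull(\nabla_\mu\mid\mu\notin\Gamma),\ \hull(\Delta_\mu\mid\mu\in\Gamma)\,\big\rangle .
\]
\item $\hull(\Delta_\mu\mid\mu\in\Gamma)\cap\hull(\Delta_\mu\mid\mu\in\Gamma')=\hull(\Delta_\mu\mid\mu\in\Gamma\cap\Gamma')$.
\item If $\RHom(\Delta_\mu,M)$ equals $\sk$ for $\mu=\lambda$ and vanishes for all other $\mu$, then $M\cong\nabla_\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $\mu=\lambda$ use Lemma \ref{lem:top}. For $\mu\tlt\lambda$ use that $\Delta_\mu\in\D_{\tlt\lambda}$. In all other cases no weight $\eta$ of $\nabla_\lambda$ satisfies $\mu\tle\eta$, and Proposition \ref{prop:L}(1) applies.

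(2) The two subcategories are semi-orthogonal by (1), and they generate $\D$ by Lemma \ref{lem:mix}.

(3) By (2), $M$ lies in $\hull(\Delta_\mu\mid\mu\in\Gamma)$ if and only if $\RHom(M,\nabla_\mu)=0$ for all $\mu\notin\Gamma$.

(4) By (2) with $\Gamma=\Lambda\setminus\{\lambda\}$, we have $M\in\hull(\nabla_\lambda)$. By \eqref{eq:def} and (1), $\RHom(\nabla_\lambda,\nabla_\lambda)=\RHom(\Delta_\lambda,\nabla_\lambda)=\sk$. So $M$ is a direct sum of shifts of $\nabla_\lambda$, and $\RHom(\Delta_\lambda,M)$ counts the summands.
\end{proof}

\section{Triangularity}\label{s:triangular}

\subsection{A $\G$-linear filtration}
For an ideal $S\subset W$ put
\[
\sP_S=\hull(\Delta_\mu\mid\tau(\mu)\in S),\qquad \sQ_S=\hull(\nabla_\mu\mid\tau(\mu)\notin S).
\]

\begin{theorem}\label{th:linear}
There is a semi-orthogonal decomposition $\D=\langle\sQ_S,\sP_S\rangle$. Both components are $\G$-linear, and $\cH(M,N)=0$ for $M\in\sP_S$ and $N\in\sQ_S$.
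\end{theorem}

\begin{proof}
The decomposition is a case of Corollary \ref{cor:dual}(2). By Lemma \ref{lem:H}(2) it remains to prove that $\sP_S$ is $\G$-linear.

Let $\lambda$ have type $v\in S$, put $u=v^{-1}w_0$, and let $V\in\rep\G$. By Lemma \ref{lem:star}(1), \eqref{eq:anti} and \eqref{eq:Lu}, we have $\Delta_\lambda\cong\sL_u\sk_{\lambda^-}$. So \eqref{eq:Llinear} gives
\[
V\otimes\Delta_\lambda\cong\sL_u(V\otimes\sk_{\lambda^-}).
\]
The $\Delta_\mu$ generate $\D$. Hence the right-hand side lies in the hull of the objects $\sL_u\Delta_\mu\cong\Delta_{u\star\mu}$. These belong to $\sP_S$ by Lemma \ref{lem:star}(2).
\end{proof}

\subsection{The pairing at a Steinberg weight}

\begin{lemma}\label{lem:small}
If $\langle\sigma,\alpha^\vee\rangle\in\{0,-1\}$ for all $\alpha\in\Pi$, then $\nabla_\sigma\cong\sk_\sigma$.
\end{lemma}

\begin{proof}
First let $\eta\ne\sigma$ be antidominant, and put $\gamma=\sigma-\eta$. We claim that
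\[
\RHom(\sk_\eta,\sk_\sigma)=\RHom(\sk,\sk_\gamma)=0 .
\]
We have $\langle\gamma,\alpha^\vee\rangle\ge-1$ for all $\alpha\in\Pi$. If equality holds for some $\alpha$, then $\RHom(\sk,\sk_\gamma)=\RHom(\sk,\sR_\alpha\sk_\gamma)=0$ by (Q3). Otherwise $\gamma$ is dominant and nonzero. Then $\gamma\not\le_d0$, and (Q1) proves the claim.

Now let $\mu=z\mu^-$ be any weight. By \eqref{eq:anti} and \eqref{eq:Lu},
\[
\RHom(\Delta_\mu,\sk_\sigma)=\RHom(\sk_{\mu^-},\sR^z\sk_\sigma).
\]
By (Q3), $\sR_\alpha\sk_\sigma$ is $\sk_\sigma$ if $s_\alpha$ fixes $\sigma$ and is zero otherwise. So the displayed complex vanishes unless $z$ fixes $\sigma$ and $\mu^-=\sigma$, that is, unless $\mu=\sigma$. For $\mu=\sigma$ it is $\sk$. Now apply Corollary \ref{cor:dual}(4).
\end{proof}

\begin{theorem}\label{th:pairing}
For every $v\in W$ we have $\cH(\Delta_{e_v},\nabla_{e_v})\cong\sk$.
\end{theorem}

\begin{proof}
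Put $u=v^{-1}w_0$ and $\sigma=w_0\varpi_v$. For every weight $\mu$,
\[
\RHom(\Delta_\mu,\sR^u\nabla_{e_v})=\RHom(\Delta_{u\star\mu},\nabla_{e_v}).
\]
By Corollary \ref{cor:dual}(1) and Lemma \ref{lem:star}(3), this is $\sk$ for $\mu=\sigma$ and zero otherwise. Hence $\sR^u\nabla_{e_v}\cong\nabla_\sigma\cong\sk_\sigma$, by Corollary \ref{cor:dual}(4) and Lemma \ref{lem:small}. Also $\Delta_{e_v}\cong\sL_u\sk_\sigma$. Lemma \ref{lem:H}(1) and (Q4) now give
\[
\cH(\Delta_{e_v},\nabla_{e_v})\cong\cH(\sk_\sigma,\sR^u\nabla_{e_v})\cong\cH(\sk_\sigma,\sk_\sigma)=\Rind_\B^\G\sk=\sk .\qedhere
\]
\end{proof}

\section{Generating the categories $\sP_S$}\label{s:generation}

Write $L(\nu)=L_\Pi(\nu)\in\rep\G$ for $\nu\in\Lambda_+$.

\begin{lemma}\label{lem:lead}
The object $L(\nu)\otimes\Delta_{e_v}$ has leading weight $\lambda=v^{-1}(\varpi_v+\nu)$.
\end{lemma}

\begin{proof}
Let $\gamma=\eta+\mu$, where $\eta$ is a weight of $L(\nu)$ and $\mu$ is a weight of $\Delta_{e_v}$. Choose $z\in W$ with $z^{-1}\gamma$ dominant. We have $z^{-1}\eta\le_d\nu$ and $z^{-1}\mu\le_d\varpi_v$, so $\gamma^+\le_d\lambda^+$. If this inequality is strict, then $\gamma\tlt\lambda$.

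If it is an equality, then $\eta=z\nu$ and $\mu=z\varpi_v$. We know that $\mu\tle v^{-1}\varpi_v$. By Lemma \ref{lem:type}, $v^{-1}$ is shortest in its coset modulo the stabilizer of $\varpi_v$. Hence $z\ge v^{-1}$, and $\gamma=z\lambda^+\tle v^{-1}\lambda^+=\lambda$.

Finally, if $\gamma=\lambda$ we may take $z=v^{-1}$. This forces $\eta=v^{-1}\nu$ and $\mu=e_v$. So the weight space of weight $\lambda$ is $\sk$.
\end{proof}

\begin{theorem}[Generation]\label{th:gen}
For every ideal $S$, the category $\sP_S$ is the hull of the objects $V\otimes\Delta_{e_v}$ with $V\in\rep\G$ and $v\in S$.
\end{theorem}

\begin{proof}
Call this hull $\mathsf H$. It lies in $\sP_S$ by Theorem \ref{th:linear}. We show by induction along $\tle$ that $\Delta_\lambda\in\mathsf H$ whenever $v=\tau(\lambda)\in S$.

By Lemma \ref{lem:type} we can write $\lambda=v^{-1}(\varpi_v+\nu)$ with $\nu$ dominant. Lemmas \ref{lem:lead} and \ref{lem:top} give a triangle
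\[
\Delta_\lambda\to L(\nu)\otimes\Delta_{e_v}\to C,\qquad C\in\D_{\tlt\lambda}.
\]
The first two terms lie in $\sP_S$, so $C$ does too. By Lemma \ref{lem:mix} and Corollary \ref{cor:dual}(3), $C$ lies in the hull of the $\Delta_\mu$ with $\mu\tlt\lambda$ and $\tau(\mu)\in S$. So $C\in\mathsf H$ by induction, and therefore $\Delta_\lambda\in\mathsf H$.
\end{proof}

\section{Construction of the objects $X_p$}\label{s:X}

\subsection{Cut at $p\in W$}
Fix an admissible order $\prec$ on $W$ and an element $p\in W$. The sets $\{v\mid v\prec p\}$ and $\{v\mid v\preceq p\}$ are ideals. Write the corresponding decompositions of Theorem \ref{th:linear} as
\[
\D=\langle\sQ_{\succeq p},\sP_{\prec p}\rangle=\langle\sQ_{\succ p},\sP_{\preceq p}\rangle ,
\]
and put $\sX_p=\sQ_{\succeq p}\cap\sP_{\preceq p}$. This is a $\G$-linear subcategory. Apply the first decomposition to the objects of $\sP_{\preceq p}$ and the second to those of $\sQ_{\succeq p}$. This gives
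\begin{equation}\label{eq:cut}
\sP_{\preceq p}=\langle\sX_p,\sP_{\prec p}\rangle,\qquad
\sQ_{\succeq p}=\langle\sQ_{\succ p},\sX_p\rangle,\qquad
\D=\langle\sQ_{\succ p},\sX_p,\sP_{\prec p}\rangle .
\end{equation}
Let $\pi_p\colon\D\to\sX_p$ be the projection to the middle component. All three components are $\G$-linear, so the uniqueness of decomposition triangles gives $\pi_p(V\otimes M)\cong V\otimes\pi_pM$ for $V\in\D(\G)$.

\begin{definition}
Put $X_p=\pi_p(\sk_{e_p})$.
\end{definition}

\subsection{Two descriptions of $X_p$}

\begin{proposition}\label{prop:X}
We have $\pi_p\Delta_{e_p}\cong X_p\cong\pi_p\nabla_{e_p}$ and $\cH(X_p,X_p)\cong\sk$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:type}, a weight $\mu\tlt e_p$ has type different from $p$. Put $M^\mu=\Delta_\mu\in\sP_{\prec p}$ if $\tau(\mu)\prec p$, and $M^\mu=\nabla_\mu\in\sQ_{\succ p}$ if $\tau(\mu)\succ p$. These objects are killed by $\pi_p$, and they generate $\D_{\tlt e_p}$ by Lemma \ref{lem:mix}. So $\pi_p$ kills $\D_{\tlt e_p}$. The first assertion now follows from \eqref{eq:def}.

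We have $\Delta_{e_p}\in\sP_{\preceq p}$ and $\nabla_{e_p}\in\sQ_{\succeq p}$. So \eqref{eq:cut} gives triangles
\[
A\to\Delta_{e_p}\to X_p,\qquad X_p\to\nabla_{e_p}\to A',\qquad A\in\sP_{\prec p},\quad A'\in\sQ_{\succ p}.
\]
By Theorem \ref{th:linear}, $\cH(A,X_p)=0$ and $\cH(\Delta_{e_p},A')=0$. Therefore
\[
\cH(X_p,X_p)\cong\cH(\Delta_{e_p},X_p)\cong\cH(\Delta_{e_p},\nabla_{e_p}),
\]
and this is $\sk$ by Theorem \ref{th:pairing}.
\end{proof}

In particular $X_p\ne0$. So the morphism
\begin{equation}\label{eq:unit}
\iota\colon\sk\to\cH(X_p,X_p)
\end{equation}
that corresponds to the identity of $X_p$ under \eqref{eq:H} is nonzero. Hence it is an isomorphism.

\section{Semi-orthogonal decompositions of $\Db(\rep\B)$ and $\Db(\rep\bP)$}\label{s:SOD}

\subsection{The Borel subgroup}

\begin{theorem}\label{th:B}
Let $\prec$ be an admissible order on $W$.
\begin{enumerate}
\item The functor $V\mapsto V\otimes X_v$ is an equivalence $\D(\G)\to\sX_v$.
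\item If $v\prec w$, then $\Hom(\sX_v,\sX_w)=0$ and $\cH(X_v,X_w)=0$.
\item The $\sX_v$ with $v\preceq p$ generate $\sP_{\preceq p}$. In particular, all the $\sX_v$ together generate $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:H}, the functor has the right adjoint $\cH(X_v,-)$. The unit of the adjunction is
\[
\mathrm{id}_V\otimes\iota\colon V\to V\otimes\cH(X_v,X_v)=\cH(X_v,V\otimes X_v),
\]
which is an isomorphism by \eqref{eq:unit}. So the functor is fully faithful, and its essential image is a triangulated subcategory of $\sX_v$. By Theorem \ref{th:gen}, the category $\sX_v=\pi_v(\sP_{\preceq v})$ is generated by the objects $\pi_v(V\otimes\Delta_{e_w})$ with $w\preceq v$. Such an object is zero for $w\prec v$ and is $V\otimes X_v$ for $w=v$. So the essential image is $\sX_v$.

(2) We have $\sX_v\subset\sP_{\prec w}$ and $\sX_w\subset\sQ_{\succeq w}$. Apply Theorem \ref{th:linear}.

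(3) This follows from \eqref{eq:cut} by induction along $\prec$.
\end{proof}

This proves Theorem \ref{th:1}.

\subsection{Parabolic subgroups}

\begin{proposition}\label{prop:P}
For $S=W^\bP$ we have $\D(\bP)=\sP_S$.
\end{proposition}

\begin{proof}
Recall that $\sP_S$ is the hull of the $\Delta_\lambda$ with $\lambda$ a $J$-dominant weight. Let $w_J$ be the longest element of $W_J$. As $s_\alpha\star w_J=w_J$ for $\alpha\in J$, every weight of the form $w_J\star\mu$ is $J$-dominant.

Let $M\in\D(\bP)$. Then $\sL_\alpha M\cong M$ for $\alpha\in J$, so $M\cong\sL_{w_J}M$. By \eqref{eq:Lu}, $M$ lies in the hull of the $\Delta_{w_J\star\mu}$. Thus $\D(\bP)\subset\sP_S$.

Conversely, we show by induction along $\tle$ that $\Delta_\lambda\in\D(\bP)$ for every $J$-dominant $\lambda$. Let $\mu$ be a weight of $L_J(\lambda)$. If $\mu\in W_J\lambda$, then $\mu\tle w_J\star\mu=\lambda$. Otherwise $\mu$ is shorter than $\lambda$, and (Q2) gives $\mu^+<_d\lambda^+$. So $L_J(\lambda)$ has leading weight $\lambda$, and Lemma \ref{lem:top} gives a triangle
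\[
\Delta_\lambda\to L_J(\lambda)\to C,\qquad C\in\D_{\tlt\lambda}.
\]
The first two terms lie in $\sP_S$, so $C$ does too. By Lemma \ref{lem:mix} and Corollary \ref{cor:dual}(3), $C$ lies in the hull of the $\Delta_\mu$ with $\mu\tlt\lambda$ and $\mu$ a $J$-dominant weight. By induction $C\in\D(\bP)$, and hence $\Delta_\lambda\in\D(\bP)$.
\end{proof}

\begin{theorem}\label{th:P}
Let $\prec$ be an admissible order on $W^\bP$. There are objects $X_v\in\D(\bP)$, $v\in W^\bP$, such that
\[
\Rind_\bP^\G(X_w\otimes X_v^*)\cong
\begin{cases}\sk&\text{if }v=w,\\ 0&\text{if }v\prec w.\end{cases}
\]
The functors $V\mapsto V\otimes X_v$ from $\D(\G)$ to $\D(\bP)$ are fully faithful, and their images form a $\G$-linear semi-orthogonal decomposition of $\D(\bP)$.
\end{theorem}

\begin{proof}
Since $W^\bP$ is an ideal, the given order extends to an admissible order on $W$ in which $W^\bP$ is an initial segment. Now combine Theorem \ref{th:B} with Propositions \ref{prop:X} and \ref{prop:P}.
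\end{proof}

This proves Theorem \ref{th:2}.

\section{Quantum flag bundles and full exceptional collections}\label{s:geometry}

Represent each object $X_v$ of Theorem \ref{th:P} by a bounded complex in $\rep\bP$.

\subsection{Flag bundles}
Let $R$ be an algebra in the monoidal category $\Rep\G$. Let $\Mod_\bP(R)$ be the Grothendieck category of left $R$-modules in $\Rep\bP$, and let $\fgmod_\bP(R)$ be the subcategory of modules that are finitely generated over $R$.

The forgetful functor $\Mod_\bP(R)\to\Rep\bP$ has the exact left adjoint $R\otimes-$, so it preserves injectives. Restriction $\Mod_\G(R)\to\Mod_\bP(R)$ has the right adjoint $\ind_\bP^\G$, with $R$ acting through $R\otimes\ind F\cong\ind(R\otimes F)$. It follows that the derived functor of this adjoint agrees with $\Rind_\bP^\G$ once the action of $R$ is forgotten. By (Q4) it has finite cohomological dimension. So we have adjoint pairs of functors of finite cohomological amplitude,
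\begin{align*}
\Theta_v&\colon\Db(\Mod_\G(R))\to\Db(\Mod_\bP(R)),&\Theta_v(N)&=N\otimes X_v,\\
\Psi_v&\colon\Db(\Mod_\bP(R))\to\Db(\Mod_\G(R)),&\Psi_v(F)&=\Rind_\bP^\G(F\otimes X_v^*),
\end{align*}
where $R$ acts on the left tensor factor.

\begin{theorem}\label{th:bundle}
The functors $\Theta_v$, $v\in W^\bP$, are fully faithful, and their images form a semi-orthogonal decomposition of $\Db(\Mod_\bP(R))$. If $R$ is left noetherian, the same holds with $\fgmod$ in place of $\Mod$.
\end{theorem}

\begin{proof}
By \eqref{eq:tensor}, $\Psi_v\Theta_w(N)\cong N\otimes\cH(X_v,X_w)$. This vanishes for $v\prec w$, which gives semi-orthogonality. For $v=w$ the unit of the adjunction is $\mathrm{id}_N\otimes\iota$, so $\Theta_v$ is fully faithful.

Let $F\in\Db(\Mod_\bP(R))$, and list $W^\bP$ as $v_1\prec\dots\prec v_m$. Put $F_0=F$ and define $F_i$ by the triangle
\begin{equation}\label{eq:tower}
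\Theta_{v_i}\Psi_{v_i}F_{i-1}\to F_{i-1}\to F_i ,
\end{equation}
whose first morphism is the counit. By the previous paragraph and induction, $\Psi_{v_j}F_i=0$ for $j\le i$. So all the $\Psi_v$ kill $F_m$. Forgetting the action of $R$, we get
\[
\RHom_\bP(V\otimes X_v,F_m)=\RHom_\G(V,\Psi_vF_m)=0
\]
for all $V\in\rep\G$ and $v\in W^\bP$. By Theorem \ref{th:P}, $\RHom_\bP(M,F_m)=0$ for all $M\in\rep\bP$. If $F_m$ were nonzero, a nonzero finite-dimensional submodule $M$ of its lowest nonzero cohomology would contradict this. So $F_m=0$, and the images of the $\Theta_v$ generate.

Now let $R$ be left noetherian. Every equivariant module is a union of finitely generated equivariant submodules. So $\Db(\fgmod_\bP(R))$ is the full subcategory of $\Db(\Mod_\bP(R))$ of complexes with finitely generated cohomology, and likewise for $\G$. It suffices to check that $\Theta_v$ and $\Psi_v$ preserve these subcategories. For $\Theta_v$ this is clear.

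For $M\in\rep\bP$, the complex $\Psi_v(R\otimes M)\cong R\otimes\cH(X_v,M)$ has finitely generated cohomology. Any $F\in\fgmod_\bP(R)$ lies in an exact sequence
\[
0\to F'\to R\otimes M\to F\to0
\]
with $M\in\rep\bP$ and $F'\in\fgmod_\bP(R)$. Thus $H^n(\Psi_vF)$ is finitely generated as soon as $H^{n+1}(\Psi_vF')$ is. As $\Psi_v$ has finite amplitude, descending induction on $n$ finishes the proof.
\end{proof}

This proves Theorem \ref{th:3}.

\begin{remark}
Suppose that $R$ is a faithfully flat Hopf--Galois extension of its subalgebra of invariants $A$, that is, a quantum principal bundle. Then $\Mod_\G(R)$ is equivalent to the category of left $A$-modules \cite{Sch}. So the derived category of the associated flag bundle decomposes into $|W^\bP|$ copies of the derived category of $A$. This is a noncommutative counterpart of the split simply connected case of \cite{AS}.
\end{remark}

\subsection{Quantum flag varieties}
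Let $R=\sk[\G]$ be the Hopf algebra of matrix coefficients of finite-dimensional $\G$-modules, with the action by right translation. As in \cite{BK}, put
\[
\QCoh(\G/\bP)=\Mod_\bP(\sk[\G]),\qquad \Coh(\G/\bP)=\fgmod_\bP(\sk[\G]).
\]
For $q=1$ these are the usual categories of sheaves, by descent. The homogeneous vector bundle associated with $M\in\rep\bP$ is $\cL(M)=\sk[\G]\otimes M$. Let $\Perf(\G/\bP)$ be the hull of these bundles in $\Db(\QCoh(\G/\bP))$, and put
\[
\cX_v=\cL(X_v),\qquad v\in W^\bP .
\]

\begin{theorem}\label{th:FEC}\leavevmode
\begin{enumerate}
\item The complex $\RHom(\cX_v,\cX_w)$ has finite-dimensional total cohomology. It equals $\sk$ if $v=w$ and vanishes if $v\prec w$.
\item The hull of the $\cX_v$ is $\Perf(\G/\bP)$.
\item Every object of $\Db(\QCoh(\G/\bP))$ is an iterated extension of objects $E_v\otimes_\sk\cX_v$, one for each $v\in W^\bP$, where the $E_v$ are bounded complexes of vector spaces.
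\item The category $\QCoh(\G/\bP)$ has finite global dimension.
\item If $\sk[\G]$ is left noetherian, then $\Db(\Coh(\G/\bP))=\Perf(\G/\bP)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The antipode of $R=\sk[\G]$ is bijective. By the fundamental theorem on Hopf modules \cite[Section 1.9]{Mon}, the category $\Mod_\G(R)$ is therefore equivalent to the category of vector spaces. Under this equivalence $R\otimes V$, for $V\in\Rep\G$, goes to a vector space of dimension $\dim V$, and finitely generated modules go to finite-dimensional spaces. The functor $\Theta_v$ becomes $E\mapsto E\otimes_\sk\cX_v$, and $\Psi_v$ becomes $\RHom(\cX_v,-)$.

We have $\Psi_v(\cX_w)\cong R\otimes\cH(X_v,X_w)$ with $\cH(X_v,X_w)\in\D(\G)$. So (1) follows from Theorem \ref{th:P}. For $V\in\rep\G$, the object $\cL(V\otimes X_v)=\Theta_v(R\otimes V)$ is a sum of $\dim V$ copies of $\cX_v$. So (2) follows from Theorem \ref{th:P} as well. Parts (3) and (5) follow from Theorem \ref{th:bundle} and (2).

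For (4), let $F,F'\in\QCoh(\G/\bP)$. The functors in \eqref{eq:tower} have finite amplitude. So the complexes $E_v$ attached to $F$ have their cohomology in a range of degrees that does not depend on $F$. The same is true of $\Psi_vF'$. Since $\RHom(E_v\otimes_\sk\cX_v,F')=\RHom_\sk(E_v,\Psi_vF')$, the groups $\operatorname{Ext}^n(F,F')$ vanish for all $n$ above a bound that is independent of $F$ and $F'$.
\end{proof}

This proves Theorem \ref{th:4}.

\begin{remark}
The noetherian hypothesis enters only in (5). It holds, for instance, when $\sk=\mathbb C$ and $q$ is transcendental, or a root of unity of odd order (prime to $3$ if there is a factor of type $G_2$); see \cite[Chapters I.8 and III.7]{BG}.
\end{remark}

\end{document}
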